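\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\nur}{\nu_{\rho}}
\newcommand{\ph}{\varphi}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Quasi-stationary measures for attractive particle systems
by Laplace's method.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asselah and Castell obtained quasi-stationary measures for conservative
attractive particle systems, killed on an increasing local set, as limit
points of the Ces\`aro means of an explicit sequence $\{\nu_n\}$. We give a
short proof of their theorem. The measure $\nu_n$ is an average over time of
conditioned laws, and its time weight concentrates near $n/\lambda$, where
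$\lambda$ is the decay rate of the survival probability. There, a time shift
by $s$ multiplies the weight by about $e^{-\lambda s}$, which yields the
eigenvalue equation. The proof also shows that the limit points of
$\{\nu_n\}$ itself are quasi-stationary.
\end{abstract}

{\em Running head}: Q-S measures by Laplace's method.

\section{Introduction}

In the misanthrope process on $\ZZ^d$, a particle jumps from $i$ to $j$ at a
rate which increases with the number $\eta(i)$ of particles at $i$, and
decreases with the number at $j$. The exclusion and zero range processes are
the main examples. Start the system from its product equilibrium $\nur$ of
density $\rho$, and let $\tau$ be the first time it visits
\begin{equation}\label{eq.A}
\A=\Big\{\eta:\ \sum_{i\in\Lambda}\eta(i)>k\Big\},
\end{equation}
where $\Lambda$ is a finite set and $k$ an integer. Write $T_t\mu$ for the law
at time $t$ given $\{\tau>t\}$, when the initial law is $\mu$. One calls $\mu$
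quasi-stationary if $T_t\mu=\mu$ for all $t$. The problem is to find such a
measure under which $\tau$ is exponential with parameter
\begin{equation}\label{eq.lambda}
\lambda(\rho)=-\lim_{t\to\infty}\frac1t\log P_{\nur}(\tau>t).
\end{equation}

For Markov chains on the integers, Ferrari, Kesten, Mart\'{\i}nez and
Picco~\cite{fkmp} found quasi-stationary measures as fixed points of the map
\begin{equation}\label{eq.Phi}
\Phi(\mu)=\frac1{E_\mu[\tau]}\int_0^\infty P_\mu(\tau>t)\,T_t\mu\,dt .
\end{equation}
Asselah and Castell carried this approach over to particle systems. Their main
theorem~\cite[Theorem 2.4]{ac} says that, if $\lambda(\rho)>0$, every limit
point of the Ces\`aro means of $\nu_n:=\Phi^n(\nur)$ solves the problem.

The central step of their proof is the ratio limit theorem
\[
E_{\nu_n}[\tau]=\frac{E_{\nur}[\tau^{n+1}]}{(n+1)E_{\nur}[\tau^n]}
\longrightarrow\frac1{\lambda(\rho)} .
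\]
The lower limit is identified through a subsequence along which $\tau$ becomes
exponential, as in Proposition 3.3 of~\cite{fkmp}. The $n$-th roots of the
moments are treated next. For the upper limit, the reader is sent to the proof
of Theorem 4.1 of~\cite{fkmp}. From there one gets the higher moments and the
limit law of $\tau$, shows that Ces\`aro limits are fixed by $\Phi$, and
uses that fixed points of $\Phi$ are quasi-stationary. We know of no other
proof. Later, Asselah~\cite{a} showed that the Ces\`aro means converge for
asymmetric zero range processes in $d\ge3$. For one-dimensional diffusions,
Yamato~\cite{y} characterized the convergence of the iterates of $\Phi$, again
through the moments of $\tau$.

We replace this chain of arguments by one computation. The measure $\nu_{n+1}$
is the average of $T_u\nur$ with weight $u^nP_{\nur}(\tau>u)$. Running the
killed process for a further time $s$ changes $u^n$ into $(u-s)_+^n$, that is,
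it multiplies the weight by $(1-s/u)_+^n$. By Laplace's method, the weight
concentrates where $u\sim n/\lambda(\rho)$, and there this factor tends to
$e^{-\lambda(\rho)s}$. Hence $\nu_n$ is an approximate eigenmeasure of the
killed semi-group, in total variation. No result of~\cite{fkmp} is needed, nor
the description of quasi-stationary measures as fixed points, nor Ces\`aro
averaging.

Several ingredients are borrowed. The formula for $\nu_n$ and the FKG bounds
(Lemma~\ref{lem.fkg}) are from~\cite{ac}, and we include their short proofs.
The passage to the limit is justified in~\cite{ac} by invoking the Feller
property of the killed process. We prove the form of it that we need
(Lemma~\ref{lem.limit}), using a time discretization which appears in
\cite[Section 3.2]{a}. Building invariant objects from time averages goes back
to Krylov and Bogolyubov, and playing exponential concentration against a
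subexponential factor is familiar from the ratio limit theorems
of~\cite{ce,ko}. Our contribution is Lemma~\ref{lem.main}, which applies these
two ideas to the iterates of $\Phi$.

\section{Notations and Results.}

The model is that of~\cite{ac}. Let $p$ be a translation invariant probability
kernel on $\ZZ^d$ of finite range $R$. Let $b:\NN\times\NN\to[0,\infty)$ be
nondecreasing in its first variable and nonincreasing in its second, with
$b(0,\cdot)=0$ and
\begin{equation}\label{eq.b}
\begin{gathered}
b(n,m)-b(m,n)=b(n,0)-b(m,0),\\
\Delta:=\sup_n\big(b(n+1,0)-b(n,0)\big)<\infty .
\end{gathered}
\end{equation}
A particle jumps from $i$ to $j$ at rate $p(i,j)b(\eta(i),\eta(j))$. It is
assumed that $b(n,m-1)g(m)=b(m,n-1)g(n)$ for $n,m\ge1$, where $g$ is
nondecreasing with bounded increments, $g(0)=0$ and $g(1)=1$. The product
measure $\nur$ has marginals proportional to $\gamma^n/(g(1)\cdots g(n))$, with
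$\gamma<\sup g$ chosen so that their mean is $\rho$. The zero range process is
the case $b(n,m)=g(n)$. For the exclusion process, the occupation numbers are
restricted to $\{0,1\}$, $b(n,m)=n(1-m)$, and $\nur$ is Bernoulli.

We write $\mu(\ph)=\int\ph\,d\mu$. A function or an event is local if it
depends on finitely many sites, and monotonicity refers to the sitewise order.
Convergence of measures is weak convergence for the product topology of
$\NN^{\ZZ^d}$. The process, with laws $P_\eta$ and semi-group $S_t$, lives on
\[
\Omega=\{\eta:\ \|\eta\|<\infty\},\qquad
\|\eta\|=\sum_i e^{-|i|}|\eta(i)| ,
\]
and each of its coordinates is right-continuous and piecewise constant. Let
$\Lip(\psi)$ be the Lipschitz constant of a function $\psi$ on $\Omega$ for the
distance $\|\eta-\zeta\|$. We use four standard facts, none of which involves
killing. For the first three, see~\cite{andjel,co,fgs}.
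\begin{itemize}
\item[(i)] {\em Attractiveness.} Two copies started from $\eta\le\zeta$ can be
coupled so as to stay ordered at all times.
\item[(ii)] {\em Time reversal.} The measure $\nur$ is invariant, and the
reversed stationary process is the misanthrope process with the same $b$ and
kernel $p^*(i,j)=p(j,i)$. Its laws are denoted by $P^*_\eta$.
\item[(iii)] {\em Lipschitz bound.} There is $c>0$ such that
$\Lip(S_t\psi)\le e^{ct}\Lip(\psi)$ for all $t\ge0$ and all Lipschitz $\psi$.
\item[(iv)] {\em FKG inequality}~\cite{harris}. Under a product measure, two
bounded nondecreasing functions have nonnegative covariance.
\end{itemize}
Fact (iii) is the estimate by which the process is constructed, see
\cite[Theorem 2.2]{fgs}. It comes from the basic coupling and Gronwall's lemma,
with $c=2\Delta(1+e^R)$, and uses only that $p$ has range $R$ and that $b$ is
$\Delta$-Lipschitz in each variable. The latter holds because, by~(\ref{eq.b}),
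the nonnegative increments $b(n+1,m)-b(n,m)$ and $b(m,n)-b(m,n+1)$ add up to
$b(n+1,0)-b(n,0)$.

Let $\A$ be any increasing local event with $\nur(\A^c)>0$, for
instance~(\ref{eq.A}), and let $\tau=\inf\{t\ge0:\eta_t\in\A\}$. Set
\[
\bar S_t\ph(\eta)=E_\eta[\ph(\eta_t)1_{\{\tau>t\}}],\qquad
F(t)=P_{\nur}(\tau>t).
\]
Thus $\{\bar S_t\}$ is a semi-group, and
$\nur(\bar S_t\ph)=F(t)\,T_t\nur(\ph)$. We start from the a priori bounds
of~\cite{ac}.

\begin{lemma}\label{lem.fkg}
The limit $\lambda=\lambda(\rho)$ in~(\ref{eq.lambda}) exists and is finite.
For all $t\ge0$ and $i\in\ZZ^d$,
\[
0<F(t)\le e^{-\lambda t}\qquad\text{and}\qquad
\int\eta(i)\,dT_t\nur\le\rho .
\]
\end{lemma}

The main step is the following.

\begin{lemma}\label{lem.main}
If $\lambda>0$, the iterates $\nu_n=\Phi^n(\nur)$ are well defined, and for
every $s\ge0$,
\[
\lim_{n\to\infty}\ \sup_{|\ph|\le1}
\big|\nu_n(\bar S_s\ph)-e^{-\lambda s}\nu_n(\ph)\big|=0 .
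\]
\end{lemma}

When occupation numbers are unbounded, $\bar S_s\ph$ can fail to be continuous
for the product topology, since a large pile of particles acts from afar. A
bound on the density removes this obstacle.

\begin{lemma}\label{lem.limit}
Let $\mu_n\to\mu$ be probability measures on $\NN^{\ZZ^d}$ with
$\int\eta(i)\,d\mu_n\le\rho$ for all $n$ and $i$. Then $\mu_n$ and $\mu$ are
carried by $\Omega$, and $\mu_n(\bar S_s\ph)\to\mu(\bar S_s\ph)$ for every
$s\ge0$ and every local $\ph$ with values in $[0,1]$.
\end{lemma}

Put $\bar\nu_n=(\nu_1+\dots+\nu_n)/n$. The part of the next statement which
concerns $\{\bar\nu_n\}$ is Theorem 2.4 of~\cite{ac}.

\begin{theorem}\label{thm}
Suppose that $\lambda(\rho)>0$. The sequences $\{\nu_n\}$ and $\{\bar\nu_n\}$
are tight, and every limit point $\mu$ of either of them is quasi-stationary
with rate $\lambda(\rho)$:
\[
T_s\mu=\mu\quad\text{and}\quad P_\mu(\tau>s)=e^{-\lambda(\rho)s}
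\qquad\text{for all }s\ge0 .
\]
\end{theorem}

Deciding when $\lambda(\rho)>0$ is a separate question, which we do not
revisit. Lemmas 2.5 and 2.6 of~\cite{ac} treat exclusion in $d\ge3$ and zero
range processes with a drift. The proofs are in Section~\ref{existence}, and
Section~\ref{example} illustrates the main step.

\section{Existence.}\label{existence}

\begin{proof}[\bf Proof of Lemma~\ref{lem.fkg}]
Since $\A$ is increasing and the reversed process is attractive,
$\eta\mapsto P^*_\eta(\tau>t)$ is nonincreasing. For bounded nondecreasing
$\ph$, time reversal and the FKG inequality give
\begin{equation}\label{eq.fkg}
\nur(\bar S_t\ph)=\int\ph(\eta)P^*_\eta(\tau>t)\,d\nur\le F(t)\,\nur(\ph).
\end{equation}
The choice $\ph(\eta)=-P_\eta(\tau>s)$ yields $F(t+s)\ge F(t)F(s)$. As
$F(0+)=\nur(\A^c)>0$, the function $-\log F$ is finite, nondecreasing and
subadditive. By Fekete's lemma, $-t^{-1}\log F(t)$ converges to its infimum
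$\lambda$, so that $F(t)\le e^{-\lambda t}$. For the last bound, take
$\ph(\eta)=\eta(i)\wedge M$ in~(\ref{eq.fkg}) and let $M\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem.main}]
By Lemma~\ref{lem.fkg}, $Z_n=\int_0^\infty u^nF(u)\,du$ is positive and finite.
Let $U_n$ be a random variable with density $u^nF(u)/Z_n$ on $(0,\infty)$.

\medskip\noindent
\underline{Step 1}: {\em Shifting time.} For $n\ge0$ and bounded measurable
$\ph$, we have
\begin{align}
\nu_{n+1}(\ph)&=\frac1{Z_n}\int_0^\infty u^n\,\nur(\bar S_u\ph)\,du,
\label{eq.iter}\\
\nu_{n+1}(\bar S_s\ph)&=\frac1{Z_n}\int_s^\infty (u-s)^n\,\nur(\bar S_u\ph)\,du .
\label{eq.shift}
\end{align}
Indeed, (\ref{eq.iter}) for $n=0$ is the definition of $\Phi$. The semi-group
property turns~(\ref{eq.iter}) into~(\ref{eq.shift}). Integrating
(\ref{eq.shift}) over $s\ge0$ and normalizing gives~(\ref{eq.iter}) for $n+1$.

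If $|\ph|\le1$, then $|\nur(\bar S_u\ph)|\le F(u)$. Hence, for $n\ge1$,
\begin{equation}\label{eq.key}
\big|\nu_{n+1}(\bar S_s\ph)-e^{-\lambda s}\nu_{n+1}(\ph)\big|
\le \EE\,\Big|\Big(1-\frac s{U_n}\Big)_+^n-e^{-\lambda s}\Big| .
\end{equation}
It suffices to show that $U_n/n\to1/\lambda$ in probability. For then
$(1-s/U_n)_+^n$, which lies in $[0,1]$, tends to $e^{-\lambda s}$ in
probability, and the right side of~(\ref{eq.key}) tends to $0$.

\medskip\noindent
\underline{Step 2}: {\em Laplace's method.} For $x>0$, set
\[
w_n(x)=xF(nx)^{1/n}\qquad\text{and}\qquad w(x)=xe^{-\lambda x}.
\]
The density of $U_n/n$ is proportional to $w_n^n$. By Lemma~\ref{lem.fkg},
$w_n\le w$ and $w_n\to w$ pointwise. For $0<a<\max w$, let $I_a$ be the
nonempty open interval $\{w>a\}$. Then
\[
\PP(U_n/n\notin I_a)=
\frac{\int_{\{w\le a\}}(w_n/a)^n\,dx}{\int_0^\infty(w_n/a)^n\,dx}.
\]
The numerator is at most $\int_0^\infty (w/a)\,dx<\infty$. The denominator
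tends to infinity by Fatou's lemma, because its integrand does so on $I_a$.
Thus $\PP(U_n/n\in I_a)\to1$. As $a\uparrow\max w$, the intervals $I_a$ shrink
to the point $1/\lambda$, and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem.limit}]
Testing against $\eta(i)\wedge M$ shows that $\int\eta(i)\,d\mu\le\rho$ too. So
$\|\eta\|$ is integrable under $\mu_n$ and $\mu$, which are therefore carried
by $\Omega$.

We check that $h=\bar S_s\ph$ is Lipschitz. Let $K$ be a finite nonempty set of
sites determining $\ph$ and $\A$, and let $C=\max_{i\in K}e^{|i|}$. Two
configurations either agree on $K$ or are at distance at least $1/C$. Hence
$\Lip(\ph)\le C$, and
\[
\Lip(1_{\A^c}\psi)\le\max\{\Lip(\psi),C\}
\qquad\text{for every }\psi:\Omega\to[0,1].
\]
Using this bound and (iii) alternately, we see that
\[
(1_{\A^c}S_{s/N})^N(1_{\A^c}\ph)(\eta)
=E_\eta\big[\ph(\eta_s);\ \eta_{js/N}\notin\A\text{ for }j=0,\dots,N\big]
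\]
has Lipschitz constant at most $Ce^{cs}$, for every $N$. By right-continuity of
the paths, it converges to $h(\eta)$ as $N\to\infty$. So $\Lip(h)\le Ce^{cs}$.

Let $h_m(\eta)$ be the value of $h$ at the configuration obtained from $\eta$
by emptying the sites with $|i|>m$. Under each $\mu_n$ and under $\mu$, the
integral of $|h-h_m|$ is at most $Ce^{cs}\rho\sum_{|i|>m}e^{-|i|}$, which tends
to $0$ as $m\to\infty$. As $h_m$ is bounded and local,
$\mu_n(h_m)\to\mu(h_m)$. Therefore $\mu_n(h)\to\mu(h)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm}]
By~(\ref{eq.iter}), $\nu_n$ and $\bar\nu_n$ are mixtures of the measures
$T_u\nur$. By Lemma~\ref{lem.fkg}, they give each $\eta(i)$ a mean at most
$\rho$. So both sequences have tight one-site marginals, and are tight on the
countable product $\NN^{\ZZ^d}$.

Let $\{\mu_n\}$ be a subsequence of either sequence, with limit $\mu$. Let
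$\ph$ be the indicator of a local event. By Lemma~\ref{lem.main}, and since the
Ces\`aro means of a null sequence tend to zero,
$\mu_n(\bar S_s\ph)-e^{-\lambda s}\mu_n(\ph)\to0$. By Lemma~\ref{lem.limit},
\[
\mu(\bar S_s\ph)=e^{-\lambda s}\mu(\ph).
\]
Taking $\ph=1$ gives $P_\mu(\tau>s)=e^{-\lambda s}$. Dividing by this quantity,
we find that $T_s\mu$ and $\mu$ agree on local events, so they are equal.
\end{proof}

\section{Example.}\label{example}

Take the example of~\cite[Section 5]{ac}: the exclusion process on $\ZZ$ with
$p(i,i+1)=1$, $0<\rho<1$ and $\A=\{\eta(0)=1\}$. If the origin is empty, the
nearest particle on its left reaches it unhindered, after a geometric number of
jumps of rate one. Hence $F(t)=(1-\rho)e^{-\rho t}$ and $\lambda(\rho)=\rho$.
Here $U_n$ is distributed as a sum of $n+1$ independent exponential variables
of parameter $\rho$, and Step~2 is the weak law of large numbers. In general,
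the law of $U_n$ is a gamma law reweighted by the subexponential factor
$e^{\lambda u}F(u)$, and Step~2 shows that such a factor does not affect the
law of large numbers.

\begin{thebibliography}{99}

\bibitem{andjel} Andjel E.,
Invariant measures for the zero range process.
{\em Ann. Probab.} 10 (1982), 525--547.

\bibitem{a} Asselah A.,
On the Dirichlet problem for asymmetric zero-range process on increasing
domains. arXiv:math/0309181 (2003).

\bibitem{ac} Asselah A., Castell F.,
Existence of quasi-stationary measures for asymmetric attractive particle
systems on $\ZZ^d$. arXiv:math/0202302 (2002).

\bibitem{ce} Chung K.L., Erd\H{o}s P.,
Probability limit theorems assuming only the first moment I.
{\em Mem. Amer. Math. Soc.} 6 (1951).

\bibitem{co} Cocozza-Thivent C.,
Processus des misanthropes.
{\em Z. Wahrsch. Verw. Gebiete} 70 (1985), 509--523.

\bibitem{fgs} Fajfrov\'a L., Gobron T., Saada E.,
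Invariant measures of mass migration processes.
{\em Electron. J. Probab.} 21 (2016); arXiv:1507.00778.

\bibitem{fkmp} Ferrari P.A., Kesten H., Mart\'{\i}nez S., Picco P.,
Existence of quasi-stationary distributions. A renewal dynamical approach.
{\em Ann. Probab.} 23 (1995), 501--521.

\bibitem{harris} Harris T.E.,
A lower bound for the critical probability in a certain percolation process.
{\em Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{ko} Kingman J.F.C., Orey S.,
Ratio limit theorems for Markov chains.
{\em Proc. Amer. Math. Soc.} 15 (1964), 907--910.

\bibitem{y} Yamato K.,
Renewal dynamical approach for non-minimal quasi-stationary distributions of
one-dimensional diffusions. arXiv:2207.10338 (2022).

\end{thebibliography}

\end{document}
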